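\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\aut{\operatorname{Aut}}
\def\rea{\operatorname{Re}}
\def\ord{\operatorname{ord}}
\def\spec{\operatorname{Spec}}
\def\C{\mathbb C}
\def\DD{\mathbb D}
\def\OO{\mathcal O}
\def\HH{\mathcal H}

\title[Proper mappings between quasi-circular domains]{Structure of proper holomorphic mappings between quasi-circular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the proper holomorphic mappings between arbitrary bounded quasi-circular domains in $\C^n$ containing the origin. They are built from weighted homogeneous polynomial mappings, one automorphism and finite Blaschke products. Nothing is assumed about the boundaries or the image of the origin.

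As a consequence, every such mapping can be deformed through proper mappings to a polynomial one. This extends the theorems of Kaup and of Braun, Kaup and Upmeier from biholomorphic to proper mappings.

We also show that every such mapping extends across the boundary, and that it is rational if it fixes the origin.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix positive integers $m_1,\ldots,m_n$ and write $\lambda\cdot z=(\lambda^{m_1}z_1,\ldots,\lambda^{m_n}z_n)$. A domain $D\subset\C^n$ is \emph{quasi-circular} if $\lambda\cdot D\subset D$ for $|\lambda|=1$, and \emph{quasi-balanced} if this holds for $|\lambda|\leq1$. Different domains may carry different weights.

Biholomorphisms between bounded quasi-circular domains containing $0$ are well understood. Those fixing $0$ are polynomial, and two such domains which are biholomorphic are polynomially equivalent (\cite{Car}, \cite{Kau}, \cite{BKU}).

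For proper mappings the corresponding results need a hypothesis at the origin. In the circular case Bell proved that $f$ is polynomial if $f^{-1}(0)=\{0\}$ \cite{Bel}, and algebraic if $f(0)=0$ \cite{Bel2}; see also \cite{BP}, \cite{Bou}, \cite{NZZ}. Kosi\'nski \cite{Kos} carried Bell's extension theorem over to quasi-balanced domains with continuous Minkowski functionals, and used it to determine the proper self-mappings of the tetrablock. Complete descriptions are known for several other special classes, among them polydiscs \cite{RS}, balls \cite{Ale}, classical domains \cite{TH}, ellipsoids \cite{DS}, Reinhardt domains in $\C^2$ \cite{IK}, and symmetrized polydiscs and ellipsoids (\cite{EZ}, \cite{Zap}). Here we treat the general case.

\begin{theorem}\label{poly}
Let $D,G\subset\C^n$ be bounded quasi-circular domains containing the origin. Every proper holomorphic mapping $f:D\to G$ can be joined, by a continuous path of proper holomorphic mappings $D\to G$ of the same multiplicity, to a polynomial mapping $f_0$ with $f_0^{-1}(0)=\{0\}$.
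\end{theorem}

In particular, if there is a proper holomorphic mapping $D\to G$, then there is a polynomial one.

Theorem~\ref{poly} comes from a factorization, in which we allow the intermediate spaces to be singular. A \emph{cone} is a normal irreducible affine variety whose ring is graded by non-negative rational numbers, with only the constants in degree $0$. The functions of positive degree have one common zero, the \emph{vertex}. The \emph{Euler field} $Z$ multiplies each homogeneous function by its degree; on $\C^n$ it is $\sum m_jz_j\,\partial/\partial z_j$. A \emph{quasi-balanced domain in a cone} is a relatively compact open neighborhood of the vertex which is mapped into itself by $\exp(tZ)$ for $\rea t\leq0$. A mapping between two such domains of equal dimension is called \emph{homogeneous} if it is proper, holomorphic, and carries one Euler field to the other. Such a mapping is polynomial, and only the vertex is sent to the vertex.

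\begin{theorem}\label{main}
Let $f:D\to G$ be a proper holomorphic mapping between bounded pseudoconvex quasi-balanced domains in $\C^n$. Then there are $0\leq k\leq n$, quasi-balanced domains $\tilde D$ and $\Omega$ in cones, homogeneous mappings
$$\pi:\tilde D\to D,\qquad p:\tilde D\to\DD^k\times\Omega,\qquad q:\DD^k\times\Omega\to G,$$
finite Blaschke products $B_1,\ldots,B_k$, and $\varphi$ in the identity component of $\aut(\Omega)$, such that
\begin{equation}\label{fact}
f\circ\pi=q\circ(B_1\times\cdots\times B_k\times\varphi)\circ p.
\end{equation}
Here $p$ and $q$ refer to two commuting gradings of the same variety. If $k=0$, then $\tilde D=D$ and $\pi$ is the identity.
\end{theorem}

The mappings between ellipsoids (a power map, an automorphism, a power map) illustrate the case $k=0$. The self-mappings of the symmetrized polydisc illustrate the case $k=n$. Pseudoconvexity is no real restriction, since one may pass to envelopes of holomorphy (see Section~\ref{appl}).

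Call $G$ \emph{split} if it is the image of some product $\DD\times\Omega$ under a homogeneous mapping. An open piece of $\partial G$ is then a Levi-flat hypersurface, so split domains are exceptional. For all other $G$, formula \eqref{fact} reads $f=q\circ\varphi\circ p$.

\begin{corollary}\label{cor}
Let $f:D\to G$ be as in Theorem~\ref{poly}.

a) $f$ extends holomorphically to a neighborhood of $\overline D$.

b) If $f(0)=0$, then $f$ is rational. If moreover the envelope of holomorphy of $G$ is not split, then $f$ is polynomial and $f^{-1}(0)=\{0\}$.
\end{corollary}

For domains containing $0$, part a) removes the hypothesis on the Bergman kernel or the Minkowski functional made in \cite{Bel} and \cite{Kos}. Part b) strengthens Bell's algebraicity theorem.

By Theorem~\ref{poly}, an Alexander-type theorem for $D$ (see \cite{Kos}, \cite{Jan}) needs to be checked on polynomial mappings only. More can be said about self-mappings.

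\begin{theorem}\label{self}
Let $D\subset\C^n$ be a bounded pseudoconvex quasi-balanced domain which is not split. Every proper holomorphic self-mapping of $D$ has the form $q\circ\varphi$, where $\varphi\in\aut(D)$ and $q:D\to D$ is a polynomial mapping, homogeneous for a second grading of the source.

If the rotations form a maximal torus of $\aut(D)$, then $D$ has a non-injective proper holomorphic self-mapping if and only if $D$ is the basin of attraction of $0$ for a polynomial mapping $q$ with $q^{-1}(0)=\{0\}$ and $q(\lambda\cdot z)=\lambda^d\cdot q(z)$ for $\lambda>0$, where $d>1$.
\end{theorem}

The proofs rest on the multivalued field $f_*Z$. We show that it is algebraic, and that its branching along a hypersurface which is not a cone produces a disc factor in a covering of $G$. Some ingredients are borrowed. Expanding complete vector fields with respect to the circle action is classical (\cite{Kau}, \cite{BKU}), and rotation fields were transported by proper mappings of Reinhardt domains in \cite{Ber}. Lemma~\ref{bell} is a variant of Bell's argument. The construction of an orbit in Proposition~\ref{alg} follows \cite{Sus}.

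Throughout, $\DD$ is the unit disc and $n\geq2$, the case $n=1$ being classical. The coordinates on $D$ and $G$ are $z$ and $w$, and the Euler fields are $Z$ and $W$. Pull-backs of functions and vector fields by finite mappings usually keep their names.

\section{Extension of tangent vector fields}

In Sections 2--4 the domain $G$ is bounded, pseudoconvex and quasi-balanced. Let $\mu$ be its Minkowski functional, so that $G=\{\mu<1\}$ and $\mu(\lambda\cdot w)=|\lambda|\mu(w)$. The function $g=\log\mu$ is plurisubharmonic (see \cite{Nik}) and locally bounded outside $0$, but it may be discontinuous. Put
$$G_\rho=\{\mu<\rho\},\qquad A=\{\mu\leq1\}.$$
We often use the fact that an inequality between plurisubharmonic functions on a normal space holds everywhere once it holds almost everywhere.

A holomorphic vector field $X$ on an open set is \emph{tangent} if each of its real trajectories $w'(t)=X(w(t))$ which meets $G$ lies in $G$. It is \emph{flat} if both $X$ and $iX$ are tangent. Both properties are local. If a ball in $G$ with center $c$ touches $\partial G$ at $\xi$, we call the complex linear form $\nu=\langle\,\cdot\,,\xi-c\rangle$ a \emph{normal} at $\xi$.

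\begin{lemma}\label{basic}
a) $X$ is tangent if and only if $\rea\nu(X(\xi))=0$ for all normals. Hence tangent fields form a real Lie algebra, flat fields form a module over the holomorphic functions, and the bracket of a tangent field with a flat one is flat.

b) The flow of a tangent field preserves $A$.

c) If $X$ is tangent outside a closed set which almost every trajectory avoids, then $X$ is tangent. This applies to closed subsets of real analytic sets of dimension at most $2n-2$.
\end{lemma}

\begin{proof}
a) The criterion is Bony's invariance theorem \cite{Bon} for the complement of $G$. For brackets, pull one tangent field back by the flow of the other and differentiate the criterion in time.

b) Let $\phi_t$ be the flow and $\xi\in A$. The subharmonic function $g(\phi_t(\lambda\cdot\xi))$, defined near $\lambda=1$, is negative for $|\lambda|<1$. Since $\DD$ is not thin at $1$, we get $g(\phi_t(\xi))\leq0$.

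c) If $w\in G$, then $g\circ\phi_t<0$ almost everywhere near $w$. So $g\leq0$ near $\phi_t(w)$, and homogeneity gives $\phi_t(w)\in G$.
\end{proof}

An \emph{algebraic} function or vector field has coefficients in the algebraic closure of $\C(w)$. Its conjugates are its \emph{branches}. Finitely many such objects are holomorphic on a connected finite unbranched covering of the complement of an algebraic hypersurface. We require tangency or flatness on the whole covering. By Lemma~\ref{basic}\,c) the choice of the hypersurface does not matter.

\begin{lemma}\label{liou}
Let $U$ be a non-empty relatively compact open subset of an irreducible affine variety. If the local complex flow of a rational vector field $Y$ preserves $U$ outside a proper algebraic subset, then $Y=0$. In particular, a flat algebraic field is zero.
\end{lemma}

\begin{proof}
Suppose $Y\neq0$. Take a regular function $P\neq0$ vanishing on the exceptional set, on the singular locus and at the zeros and poles of $Y$. Then $\log|P(x)|+|x|^2$ attains its maximum over $\overline U$ at a point where $P\neq0$. The set $\overline U$ contains a non-constant analytic disc centered there, which contradicts the maximum principle. For the last claim, use the normalization of $\C^n$ in the field generated by the coefficients.
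\end{proof}

\begin{proposition}\label{alg}
Let $\rho>1$ and let $X$ be a vector field whose coefficients are algebraic over the field of meromorphic functions on $G_\rho$. If all branches of $X$ are tangent, then they are the branches of a tangent algebraic field.
\end{proposition}

\begin{proof}
Let $X^1,\ldots,X^d$ be the branches. Take a monomial of degree at most $d$ in the coefficients of $X^l$, and let $F$ be its sum over $l$. This is a meromorphic function on $G_\rho$, and we first show that it is rational.

Choose $0\neq\Theta\in\OO(G_\rho)$ such that the branches are holomorphic outside $\{\Theta=0\}$ and $\Theta$ clears the denominators of all analogous sums formed from the $1$-jets of the $X^l$. Let $\Theta_0$ be the lowest homogeneous term of $\Theta$. The Laurent coefficients of $\zeta\mapsto F(\zeta\cdot w)$ at $0$ are regular on $\{\Theta_0\neq0\}$. This function of $\zeta$ is rational of degree at most $N$ exactly when a linear system in these coefficients, with $N+1$ unknowns, has a non-zero solution. The points $w$ where this happens form a closed algebraic subset $S_N$ of $\{\Theta_0\neq0\}$, invariant under dilations. If some $S_N$ is the whole set, the system is solvable over $\C(w)$ and $F$ is rational. Assume that no $S_N$ is the whole set. Then $S=\{\Theta_0=0\}\cup\bigcup S_N$ is pluripolar.

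\emph{A contact point outside $S$.} Let $V=\max(g,0)$. Take a ball $B=\{c|w|^2<1\}$ such that $V\geq2$ near $\partial B$. Let $u$ be the largest plurisubharmonic minorant of $V-c|w|^2$ on $B$. Then $u\geq V-1\geq1$ near $\partial B$, while $u(0)\leq0$. Hence $(dd^cu)^n\neq0$.

Take smooth plurisubharmonic functions $V_j\searrow V$. The corresponding envelopes $u_j$ decrease to $u$, and balayage gives
$$(V_j-c|w|^2-u_j)(dd^cu_j)^n=0.$$
By the monotone convergence theorem of Bedford and Taylor the same holds for $V$ and $u$ (see \cite{BT} and \cite[III.3.7]{Dem}). The measure $(dd^cu)^n$ does not charge pluripolar sets. So the function $\chi=u+c|w|^2\leq V$ equals $V$ at some $\xi\notin S$. By the maximum principle $\xi\notin G$. After a dilation, and with a new $c>0$, we may assume that $\mu(\xi)=1$, that $\chi-c|w|^2$ is plurisubharmonic near $\xi$, and that $\chi\leq\chi(\xi)$ on $A$ near $\xi$.

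\emph{Smoothing.} Choose tangent germs $Y_1,\ldots,Y_r$ at $\xi$ whose values form a basis of the real space of values of all tangent germs at $\xi$. For small real $t_j$ the points $\exp(t_1Y_1)\cdots\exp(t_rY_r)\xi$ form a manifold $M\subset A$. The flows are biholomorphic and preserve $G$. So at each point of $M$ the space of values of tangent germs has dimension $r$ and contains the tangent space of $M$. Thus trajectories of tangent germs starting on $M$ stay on $M$ for small time.

Let $\chi_j\searrow\chi$ be the standard regularizations. The functions $\chi_j-\frac c2|w-\xi|^2$ are smooth and strictly plurisubharmonic. Their maximum points on a small compact neighborhood of $\xi$ in $M$ tend to $\xi$. So there are points $\eta\in A$ arbitrarily close to $\xi$ with the following property: some smooth strictly plurisubharmonic function has a local maximum at $\eta$ along the trajectory of every tangent germ.

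\emph{Reflection.} Fix such an $\eta$, and let $J$ be the real space of $1$-jets of tangent germs at $\eta$. Suppose that $a$ and $ia$ lie in $J$. Add the second derivatives of our function along the two corresponding trajectories. The sum is non-positive and equals four times the Levi form at the value of $a$. Hence the value of $a$ is zero.

Take a basis $y_1,\ldots,y_s$ of the real space of complex linear forms on $1$-jets which are real on $J$. Their common kernel is $J\cap iJ$. So the coordinates of the value of any jet are complex linear combinations of the $y_j$.

Let $\zeta^*X^l$ be the pull-back of $X^l$ by $w\mapsto\zeta\cdot w$. The coordinates of its $1$-jet at $\eta$ are those of the $1$-jet of $X^l$ at $\zeta\cdot\eta$, multiplied by fixed powers of $\zeta$. For all but finitely many $\zeta\in\partial\DD$ this jet lies in $J$. Evaluate on it a monomial of degree at most $d$ in the $y_j$, and sum over $l$. The result is meromorphic for $|\zeta|<\rho$ and real on $\partial\DD$, so it is rational. Its degree is bounded in terms of the number of zeros of $\Theta(\zeta\cdot\eta)$ in $\overline\DD$, and this number is bounded as $\eta\to\xi$. Up to a power of $\zeta$, the function $F(\zeta\cdot\eta)$ is a linear combination of boundedly many such sums. Hence our points $\eta$ lie in a single $S_N$, and so does $\xi$. This contradiction shows that $F$ is rational.

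Thus the $X^l$ are all the branches of an algebraic field. Suppose that a trajectory of a branch, anywhere in $\C^n$, lies in $G$ for $t<t_0$. A segment is not thin at its end point, so $g\leq0$ at time $t_0$. That point lies in $G_\rho$, where tangency is known, and so it lies in $G$.
\end{proof}

\begin{lemma}\label{bell}
Let $f$ be as in Theorem~\ref{main}. The local push-forwards of $Z$ by $f$ are the branches of an algebraic field, again denoted by $Z$, and $iZ$ is tangent.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $D_\delta\Subset D$, and $\rho>1$ with $f(D_\delta)\subset G_{1/\rho}$. We use the $L^2$ product of holomorphic $n$-forms. Homogeneous forms of different degrees are orthogonal, and $\|\omega\|_{G_\rho}=\rho^m\|\omega\|_G$ in degree $m$; the same holds on $D$. For polynomial forms $\omega$ on $G$ and $\theta$ on $D$ we get
$$|\langle\omega,f_*\theta\rangle_G|=|\langle f^*\omega,\theta\rangle_D|\leq\|f^*\omega\|_{D_\delta}\|\theta\|_{D_{1/\delta}}\leq C_\theta\|\omega\|_{G_{1/\rho}}.$$
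So the homogeneous expansion of the trace $f_*\theta$ converges in $L^2(G_\rho)$.

Let $z^1,\ldots,z^d$ be the local inverses of $f$, with Jacobians $J_l$, and let $\ell$ be a generic linear form. We have shown that the functions $a_m=\sum_l\ell(z^l)^mJ_l$ extend to $G_\rho$. Moreover
$$\det(a_{i+j})_{0\leq i,j<d}=\prod_lJ_l\prod_{l<l'}(\ell(z^l)-\ell(z^{l'}))^2\not\equiv0.$$
By Cramer's rule the coefficients of $\prod_l(T-\ell(z^l))$ extend meromorphically to $G_\rho$. Hence the $z^l$, and the fields $(z^l)^*Z$, are algebraic over the meromorphic functions on $G_\rho$.

As long as a trajectory of $i(z^l)^*Z$ stays in $G$, it has the form $f(e^{it}\cdot z)$. It therefore stays in a compact subset of $G$ and cannot leave $G$. Proposition~\ref{alg} applies.
\end{proof}

\section{Poles of tangent vector fields}

A \emph{divisor} will mean an irreducible hypersurface in the normalization of $\C^n$ in a sufficiently large finite extension of $\C(w)$. A hypersurface in $\C^n$, $G$ or $D$ is \emph{invariant} if the Euler field is tangent to it. A divisor is invariant if its image in $\C^n$ is. We record two elementary facts.

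\begin{itemize}
\item[(T)] Let a holomorphic field $T$ be transversal to a hypersurface $E$. Consider a finitely valued holomorphic function, field or form on the complement of $E$. If it is an eigenvector of the Lie derivative along $T$, or if it is bounded together with each of its iterated Lie derivatives, then its branches are holomorphic near $E$. To see this, take coordinates with $T=\partial/\partial x$ and $E=\{x=0\}$.
\item[(L)] Call a field \emph{logarithmic} along $E$ if it is holomorphic at generic points of $E$ and tangent to $E$. This property is unchanged on passing to or from a covering branched along $E$.
\end{itemize}

A \emph{disc pair} $(\beta,v)$ consists of an algebraic function $\beta\neq0$ and an algebraic field $v$ such that
$$W\beta=v\beta=\beta,\qquad[W,v]=0,$$
and $v$ is flat on $\{|\beta|\notin F\}$ for some finite set $F\subset(0,\infty)$. The model is $(w_1,w_1\partial/\partial w_1)$ on $\DD\times\Omega$. By Lemma~\ref{basic}\,b) a flat field preserves $\{g=0\}$. Applying a dilation, we see that
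\begin{equation}\label{const}
g\text{ is locally constant on complex trajectories of }v\text{ wherever }|\beta|/\mu\notin F.
\end{equation}
We shall also use the following remark, valid for any non-constant algebraic $\beta$ and any finite $F$:
\begin{equation}\label{zero}
\text{if $Y$ is algebraic, $Y\beta=0$ and $Y$ is flat on $\{|\beta|\notin F\}$, then $Y=0$.}
\end{equation}
Indeed, $|\beta|$ is constant on the trajectories of $Y$ and $iY$, so Lemmas \ref{basic}\,c) and \ref{liou} apply.

\begin{lemma}\label{pole}
If a tangent algebraic field $X$ has a pole along a non-invariant divisor, then there is a disc pair $(\beta,v)$ with $X\beta\neq0$.
\end{lemma}

\begin{proof}
Let $S$ be an algebraic hypersurface outside which all branches of $X$ are holomorphic. For generic $w$, the numbers $\zeta\neq0$ with $\zeta\cdot w\in S$ are $1/\gamma(w)$, where $\gamma$ runs through finitely many algebraic functions with $W\gamma=\gamma$. One of them, say $\beta$, corresponds to the given pole. A branch of $\zeta^*X$ has a Puiseux expansion
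$$(\zeta^*X)(w)=(1-\zeta\beta(w))^{-\kappa}\,(v_0(w)+o(1)),\qquad\zeta\to1/\beta(w),$$
where $\kappa>0$ and $v_0\neq0$ is an algebraic field. By uniqueness of the expansion, $[W,v_0]=0$. All this holds, for all conjugates of $(\beta,v_0)$, outside an invariant algebraic hypersurface $\Sigma$.

Let $\nu$ be a normal at $\xi\notin\Sigma$ with $\nu(v_0(\xi))\neq0$. The elementary symmetric functions of the branches of $i\nu((\zeta^*X)(\xi))$ are rational in $\zeta$ and real on $\partial\DD$. One of them has a pole at $1/\beta(\xi)$, and hence at $\overline{\beta(\xi)}$. Therefore $\gamma(\xi)\overline{\beta(\xi)}=1$ for some $\gamma$. By Lemma~\ref{basic}\,a), the field $v_0$ is flat outside the sets $\{\gamma\overline\beta=1\}$.

If $\gamma/\beta$ is not constant, such a set lies in the dilation invariant real hypersurface $\{\gamma/\beta\in\mathbb R\}$ and meets each real ray at most once. It has dimension at most $2n-2$ and is removable by Lemma~\ref{basic}\,c). The remaining sets are empty or level sets of $|\beta|$. Now \eqref{zero} gives $v_0\beta\neq0$, so $X\beta\neq0$. Put $v=\beta v_0/(v_0\beta)$.
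\end{proof}

\begin{lemma}\label{pair}
Let $(\beta,v)$ be a disc pair.

a) If $X$ is a tangent algebraic field, then $a=X\beta/\beta$ is algebraic over $\C(\beta)$, the field $av$ is tangent, and $[X-av,v]=0$.

b) Let $(\beta',v')$ be another disc pair. If $\beta'/\beta$ is constant, then $v'=v$. Otherwise $v'\beta=0$ and $[v',v]=0$.
\end{lemma}

\begin{proof}
a) The field $[X,v]$ is flat on $\{|\beta|\notin F\}$. Subtracting a suitable multiple of $v$ and using \eqref{zero}, we find that $[X,v]$ is a multiple of $v$.

Work on a covering where all data are holomorphic and $\beta\neq0$. Let $N$ be the closed set of points near which $v$ is not flat. It lies in $\{|\beta|\in F\}$ and is non-empty by Lemma~\ref{liou}. By Lemma~\ref{basic}\,c), no non-empty open piece of $N$ lies in a real analytic set of dimension at most $2n-2$.

The flow of $X$ preserves $G$ and the complex direction of $v$, so it preserves $N$. Hence $\rea a=0$ on $N$. It follows that, near each point of $N$, $\rea a$ vanishes on the whole level hypersurface of $|\beta|$. So $a$ is locally constant on the level sets of $\beta$ in this hypersurface. Therefore $da\wedge d\beta\equiv0$, and $a$ is algebraic over $\C(\beta)$.

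The field $av$ is flat outside $N$, and near $N$ its real flow preserves the level hypersurface just considered. By Lemma~\ref{basic}\,c) it is tangent. Finally, $[X-av,v]$ is a multiple of $v$ which annihilates $\beta$, so it vanishes.

b) The first claim is \eqref{zero} for $v-v'$. For the second, apply a) to $(\beta',v')$ and $iW$; this shows that $iv'$ is tangent. So $a=v'\beta/\beta$ is algebraic over $\C(\beta)$. Since $Wa=0$, it is constant, and a) gives $[v',v]=0$.

The set $\{|\beta|\in F,\ |\beta'|\in F'\}$ has dimension at most $2n-2$. So $N$ has a point near which $v'$ is flat. There the flows of both $v'$ and $iv'$ preserve $N$. Hence $\rea a=\rea(ia)=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with two lemmas on cones. Recall that a holomorphic function on a quasi-balanced domain is the locally uniform sum of its homogeneous components, which are polynomials.

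\begin{lemma}\label{prod}
Let $U$ be a quasi-balanced domain in an $n$-dimensional cone with Euler field $Z$. Let $\HH_0,\ldots,\HH_k$ be closed unital subalgebras of $\OO(U)$, stable under $Z$ and under those quotients which are holomorphic. Assume that $\HH_j$ contains at most $n_j$ functions with independent differentials, where $\sum n_j=n$. Let $(F_0,\ldots,F_k)$ be a proper holomorphic mapping of $U$ to a product of domains in cones, the coordinates of $F_j$ lying in $\HH_j$.

Then there is a homogeneous mapping $p=(p_0,\ldots,p_k):U\to\Omega_0\times\cdots\times\Omega_k$ such that $\dim\Omega_j=n_j$, $\HH_j=p_j^*\OO(\Omega_j)$, and $F_j=\psi_j\circ p_j$ with $\psi_j$ proper.
\end{lemma}

\begin{proof}
Let $h\in\HH_j$. Apply a continuous functional annihilating $\HH_j$ to $h\circ\exp(itZ)$. We get a real analytic function of $t$ whose derivatives at $0$ all vanish. So $\HH_j$ is invariant under rotations, and contains the homogeneous components of its elements.

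Let $R$ be the ring of the cone and $R_j=R\cap\HH_j$. The rings $R_j$ are graded and integrally closed. The given proper mapping is constant on the common zero set of their elements of positive degree, so this set is the vertex. Hence $R$ is finite over the image of $\bigotimes R_j$, and this image is finitely generated by the Artin--Tate lemma. The tensor product is a domain of transcendence degree at most $n$, so it injects into $R$. Each $R_j$ is a quotient of it and is therefore finitely generated.

We obtain a finite, open and surjective morphism $p$ onto $\prod\spec R_j$. Put $\Omega_j=p_j(U)$. Homogeneous expansions give $\HH_j=p_j^*\OO(\Omega_j)$, so $F_j=\psi_j\circ p_j$. Properness of $(F_j)$ shows that $U$ is closed in the connected set $p^{-1}(\prod\Omega_j)$. Hence the two sets coincide, and $p$ and the $\psi_j$ are proper.
\end{proof}

The automorphism group of a quasi-balanced domain $\Omega$ in a cone is a Lie group with compact isotropy groups. Its dimension is at most $n^2+2n$, where $n=\dim\Omega$ (see \cite[Section 5.4]{Kob}).

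\begin{lemma}\label{torus}
Let $\psi:\Omega\to G'$ be a proper holomorphic mapping between equidimensional quasi-balanced domains in cones, with Euler fields $Z$ and $W$. Assume that $\psi^*W$ is holomorphic. Then $i\psi^*W$ generates a circle group. Let $H$ be the closed subgroup of $\aut(\Omega)$ generated by this group and the rotations. There is $\varphi\in H$ such that $\psi\circ\varphi^{-1}$ is homogeneous for a second grading of $\Omega$, commuting with the first.
\end{lemma}

\begin{proof}
By properness, the flow of $\psi^*W$ exists for $\rea t\leq0$. After one imaginary period of $W$ it gives a deck transformation of $\psi$, which has finite order. So we get a circle group.

The Lie group $H$ is connected. Its maximal compact subgroups are conjugate, and so are their maximal tori. Hence $W'=\varphi_*\psi^*W$ commutes with $Z$ for some $\varphi\in H$. The field $W'$ is diagonalizable on each homogeneous part of the ring, with rational eigenvalues. These are non-negative, because $\Omega$ is bounded and the flow exists for $t\leq0$. A function annihilated by $W'$ is constant, since its symmetric functions over the fibers of $\psi\circ\varphi^{-1}$ are annihilated by $W$. So $W'$ is the Euler field of the required grading.
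\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. The branching of $Z$.} By Lemma~\ref{pair}\,b) there are, up to constant factors in $\beta$, finitely many disc pairs $(\beta_j,v_j)$, $1\leq j\leq r$, where $0\leq r\leq n$. They satisfy
$$v_i\beta_j=\delta_{ij}\beta_j,\qquad[v_i,v_j]=0.$$
Let $Z$ be any branch of the field from Lemma~\ref{bell}, and put $a_j=Z\beta_j/\beta_j$. By Lemma~\ref{pair}\,a), the field $Y=i(Z-\sum_{j\leq r}a_jv_j)$ is tangent. It annihilates every $\beta_j$. Its iterated brackets with $iW$ have the same two properties. By Lemma~\ref{pole} and (T), the field $Y$ is unbranched along every non-invariant divisor. So are the $\beta_j$ and $v_j$, again by (T).

Call $j$ \emph{essential} if, for some branch of $Z$, the function $a_j$ is branched along some non-invariant divisor $E$. Number the essential indices $1,\ldots,k$. The set $\{v_1,\ldots,v_k\}$ is stable under conjugation over $\C(w)$.

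In the situation of this definition, $\beta_j$ is constant on $E$, since $a_j$ is an algebraic function of $\beta_j$. No other $\beta_i$ is constant on $E$, as otherwise $\beta_i/\beta_j$ would be constant everywhere. So the monodromy around $E$ changes only the term $a_jv_j$ of $Z$. We obtain:
\begin{itemize}
\item[(i)] For each $j\leq k$, two branches of $Z$ differ by $c_jv_j$, where $c_j\neq0$ is algebraic over $\C(\beta_j)$.
\item[(ii)] For every branch of $Z$, the field $Z'=Z-\sum_{j\leq k}a_jv_j$ is holomorphic in $w$ near generic points of each non-invariant hypersurface of $G$.
\end{itemize}
In (ii) we used that the branches of $Z$ are locally bounded on $G$, because $Zf$ is holomorphic on $D$.

\smallskip
\emph{Step 2. The functions $v^Iw_i=v_1^{I_1}\cdots v_k^{I_k}w_i$ are integral over $\C[w]$.} They are homogeneous. By (T) it suffices to exclude poles over an invariant irreducible hypersurface $C$. Let $(\beta,v)$ be an essential pair.

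\emph{Case A: some component $E$ of $f^{-1}(C)$ is not invariant.} Pull back any branch of $(\beta,v)$ by $f$, near a generic point of $E$. We claim that $v$ is single-valued and holomorphic there. Put $a=Z\beta/\beta$. If $a=0$, then $[Z,v]=0$ by Lemma~\ref{pair}\,a), and (T) applies. If $a\neq0$, the same lemma gives $[Z,av]=0$. The form $\theta=d\beta/(a\beta)$ is closed and $\theta(Z)=1$, so $\theta$ is invariant under $Z$ too. By (T), both $av$ and $\theta$ are holomorphic. By (L), so is $W$. Hence $v=\theta(W)\,av$ is holomorphic.

Thus all branches of $(v^Iw_i)\circ f$ are holomorphic near generic points of $E$. In particular $v^Iw_i$ has no pole over $C$.

\emph{Case B: all components of $f^{-1}(C)$ are invariant.} Let $E$ be a divisor over $C$. It is enough to show that $v$ is logarithmic along $E$. By (L) every branch of $Z$ is logarithmic along $E$, and so is the field $c\,v$ from (i).

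If $\ord_E\beta=0$, then $\beta$ is non-constant on $E$, because $W\beta=\beta$. Hence $\ord_Ec=0$ and $v$ is logarithmic.

Let $\ord_E\beta\neq0$, and suppose that $v$ is not logarithmic. Take rational functions $x,y_1,\ldots,y_{n-1}$ which are coordinates at generic points of $E=\{x=0\}$. Take the least $m>0$ for which
$$Y=x^mv=b_0\,x\frac{\partial}{\partial x}+\sum_{i\geq1}b_i\frac{\partial}{\partial y_i}$$
is logarithmic. Then not all of $b_0,\ldots,b_{n-1}$ vanish on $E$. If $b_1,\ldots,b_{n-1}$ did, then restricting $Y\beta/\beta=x^m$ to $E$ would give $b_0\ord_E\beta=0$ on $E$. So $Y|_E\neq0$.

Near a generic point of $E$ the ratio $|\beta|/\mu$ is close to $0$ or to $\infty$. By \eqref{const}, the local complex flow of $Y$ preserves $g$ there almost everywhere, and hence everywhere. So $Y|_E$ preserves the preimage of $G$ in $E$. This contradicts Lemma~\ref{liou}.

\smallskip
\emph{Step 3. A covering of $G$ is a product.} Let $L_1$ be the Galois extension of $\C(w)$ generated by the coefficients of $v_1,\ldots,v_k$. Let $R_1$ be the integral closure of $\C[w]$ in $L_1$. By Step 2 it is the normalization of the ring generated by all $v^Iw_i$. So $W$ and the $v_j$ act on $R_1$ (see \cite{Sei}), and $X_1=\spec R_1$ is a cone with Euler field $W$.

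The $v_j$ preserve the finite-dimensional homogeneous parts of $R_1$, so they have global complex flows. The field $iv_j$ is tangent and commutes with $W$, so its flow preserves $g$. It therefore preserves the supremum norm over $\{g<0\}$. Hence the $v_j$ are simultaneously diagonalizable on $R_1$, with real eigenvalues.

Fix an essential pair $(\beta,v)$. By Lemma~\ref{pair}\,b), the conjugates of $\beta$ over $L_1$ are constant multiples of $\beta$. So $\beta^M\in L_1$ for some $M\geq1$.

For generic $x\in X_1$, the function $g(\exp(tv)x)$ is subharmonic and depends only on $\rea t$, so it is convex in $\rea t$. It is non-constant by Liouville's theorem. By \eqref{const}, at each point either it is locally constant, or its difference with $\rea t$ lies in a fixed finite set. Consequently
\begin{equation}\label{max}
g(\exp(tv)x)=\max\bigl(\alpha(x),\ \rea t+\log|\beta(x)/c(x)|\bigr),
\end{equation}
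where $\alpha(x)\geq-\infty$ and $c(x)\in F$. In particular $|\beta|\leq C\mu$, and so $\beta^M\in R_1$.

Let $0\neq P\in R_1$ be homogeneous of degree $d$, with $vP=\lambda P$. Letting $t\to-\infty$ in \eqref{max} shows that $\lambda\geq0$. At the time $t\geq0$ given by $e^t|\beta(x)|=c(x)\mu(x)$, the value of $\mu$ is still $\mu(x)$. Since $|P|\leq C\mu^d$ at that point, we get
$$|P|\leq C'|\beta|^\lambda\mu^{d-\lambda}.$$
Let $E$ be a component of the non-empty hypersurface $\{\beta^M=0\}$. The last inequality shows that all eigenfunctions with $\lambda>0$ vanish on $E$. So $v$ vanishes on $E$.

Near a generic point of $E=\{x=0\}$ write $v=x\,v'$. Restricting $vP/P$ to $E$ gives
\begin{equation}\label{order}
\lambda=\lambda_0\ord_EP,\qquad\text{where }\lambda_0=(v'x)|_E.
\end{equation}
Taking $P=\beta^M$ shows that $\lambda_0$ is a positive rational constant. Some element of $R_1$ has order $1$ along $E$, and eigenfunctions with different eigenvalues have different orders. So $\lambda_0$ is the least positive eigenvalue of $v$, and does not depend on $E$. The algebraic function $b=\beta^{\lambda_0}$ has order $1$ along every such $E$, and no other zeros or poles.

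Do this for each $j\leq k$. The field $L=L_1(b_1,\ldots,b_k)$ is Galois over $\C(w)$, and is unramified over $X_1$ in codimension one. Let $R$ be the integral closure of $\C[w]$ in $L$, and let $R'$ be the common kernel of $v_1,\ldots,v_k$ in $R$. By \eqref{order}, a joint eigenfunction in $R_1$ is a monomial in the $b_j$ times an element of $R'$. The ring $R'[b_1,\ldots,b_k]$ is a polynomial ring over the integrally closed ring $R'$, and its fraction field is $L$. Hence it equals $R$, and
$$\spec R=\C^k\times\spec R'.$$

On this product, the number $-\log c$ in \eqref{max} is the decreasing limit of $g-\log|\beta_j|$ as $b_j\to\infty$. This limit is plurisubharmonic in the remaining variables and takes almost everywhere finitely many values, so it is constant. After rescaling $\beta_j$ we have $g=\max(g|_{b_j=0},\log|\beta_j|)$ for each $j$. Therefore the preimage of $G$ is
$$\tilde G=\DD^k\times G',$$
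with $G'$ quasi-balanced in $\spec R'$. The projection $q_0:\tilde G\to G$ is homogeneous.

\smallskip
\emph{Step 4. Lifting $f$.} Let $\tilde D$ be the normalization of an irreducible component of $D\times_G\tilde G$. It comes with finite surjections $\pi:\tilde D\to D$ and $\tilde f:\tilde D\to\tilde G$. If $k=0$, then $\tilde G=G$ and $\tilde D=D$.

Let $E$ be a non-invariant irreducible hypersurface of $D$. If $f(E)$ is not invariant, then $q_0$ is unramified over its generic points. If $f(E)$ is invariant, Case A shows that $f$ lifts to $X_1$ near generic points of $E$, and $L$ is unramified over $X_1$ in codimension one. In both cases $\pi$ is unramified over generic points of $E$.

So $\pi$ is an unbranched covering outside an invariant hypersurface $\Sigma$, which is algebraic. Dilations show that $D\setminus\Sigma$ and $\C^n\setminus\Sigma$ have the same fundamental group. By the Riemann existence theorem, $\pi$ extends to a finite normal algebraic covering of $\C^n$. The flow of $Z$ lifts to it and is periodic in imaginary time. Thus $\tilde D$ is a quasi-balanced domain in a cone, and $\pi$ is homogeneous.

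\smallskip
\emph{Step 5. Factorization.} For $1\leq j\leq k$ put
$$\HH_j=\{h\in\OO(\tilde D):\ dh\wedge db_j=0\}.$$
This algebra is stable under $Z$, because $Zb_j$ is a function of $b_j$.

Let $\HH_0$ consist of those $h\in\OO(\tilde D)$ which satisfy two conditions:
\begin{itemize}
\item $v_1h=\cdots=v_kh=0$;
\item $h$ is a holomorphic function of $w=f\circ\pi$ near generic points of every hypersurface whose image in $G$ is not invariant.
\end{itemize}
This algebra contains $\tilde f^*R'$. It is stable under $Z$: the bracket $[Z,v_j]$ is a multiple of $v_j$, and $Zh=Z'h$, so (ii) applies. It is stable under $W$ too, since by (L) the field $W$ is holomorphic along all the remaining hypersurfaces.

Lemma~\ref{prod} applies to $\tilde f$, with $n_0=n-k$ and $n_j=1$ for $j\geq1$. A one-dimensional cone is $\C$, and proper mappings between discs are finite Blaschke products. We obtain
\begin{equation}\label{lift}
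\tilde f=(B_1\times\cdots\times B_k\times\psi)\circ p,\qquad p=(t_1,\ldots,t_k,p_0),
\end{equation}
with $\psi:\Omega\to G'$ proper. Since $W$ preserves $\HH_0=p_0^*\OO(\Omega)$, the field $\psi^*W$ is holomorphic. Take $\varphi$ from Lemma~\ref{torus} and put $q=q_0\circ(\mathrm{id}\times(\psi\circ\varphi^{-1}))$.
\end{proof}

\section{Proof of Theorem~\ref{poly} and the applications}\label{appl}

Let $D$ and $G$ be bounded quasi-circular domains containing $0$. Homogeneous expansions show that their envelopes of holomorphy $\hat D$ and $\hat G$ are bounded pseudoconvex quasi-balanced domains in $\C^n$ (see \cite{Car}). By Kerner's theorem \cite{Ker}, a proper holomorphic mapping $f:D\to G$ extends to a proper mapping $\hat f:\hat D\to\hat G$. The symmetric functions of the branches of $f^{-1}$ extend to $\hat G$, so $\hat f^{-1}(G)=D$. We apply Theorem~\ref{main} to $\hat f$ and keep the notation of its proof.

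The next lemma is needed only when $G\neq\hat G$.

\begin{lemma}\label{one}
Let $B$ be a finite Blaschke product. Assume that some local holomorphic solution $\tau$ of $B\circ\tau=B$ does not preserve the field $t\,\partial/\partial t$. Let $U\subset\DD$ be an open set each of whose rotations is a union of fibers of $B$. Then $U=\emptyset$ or $U=\DD$.
\end{lemma}

\begin{proof}
The algebraic function $h=1-\tau/(t\tau')$ is non-zero, and it is real on $\partial\DD$. Suppose that $\partial U$ meets $\DD\setminus\{0\}$. Then a disc in $U$ touches $\partial U$ at a point $t_0$ with $0<\rho=|t_0|<1$.

The local mappings $t\mapsto e^{-i\theta}\tau^{-1}(e^{i\theta}\tau(t))$ preserve every rotation of $U$. Their derivative in $\theta$ at $0$ is $-ith(t)$. So the values of $h$ on the circle $|t|=\rho$ lie on one real line through $0$. Composing two reflections, we see that the graph of $h$ is invariant under $(t,h)\mapsto(\rho^2t,ch)$ for some $|c|=1$. Iterating, we find that $|h|$ takes only finitely many values, namely moduli of values of $h$ at $0$. So $h$ is constant, and $\tau=c't^e$. Comparing degrees in $B\circ\tau=B$ gives $e=1$ and $h=0$, a contradiction.

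The only remaining possibility to exclude is $U=\DD\setminus\{0\}$. Then $\{0\}$ is a fiber, and $B$ is a M\"obius transform of a power of $t$. Every $\tau$ is then a rotation, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Let $d_j$ be the degree of $t_j$. Write $B_j(t)=\varepsilon_j\prod\frac{t-a}{1-\overline at}$. For $0\leq s\leq1$, let $B_j^s$ be obtained by multiplying every zero $a$ by $s^{d_j}$. Let $\gamma_s$ be a path in the group $H$ of Lemma~\ref{torus}, with $\gamma_0=\varphi^{-1}$ and $\gamma_1=\mathrm{id}$. Put
$$\tilde f_s=(B_1^s\times\cdots\times B_k^s\times(\psi\circ\gamma_s))\circ p.$$
We claim that $q_0\circ\tilde f_s$ is constant on the fibers of $\pi$.

Let $\tau$ be a germ with $\pi\circ\tau=\pi$ at a generic point of $\tilde D$. It preserves $Z$ and $W$. There is $\sigma$ in the Galois group of $q_0$ with $\tilde f\circ\tau=\sigma\circ\tilde f$. Since $\sigma$ permutes the $v_j$, we have $\sigma^*R'=R'$ and $\sigma^*b_j=c_jb_{j'}$ for a permutation $j\mapsto j'$ and constants $|c_j|=1$. We check that $\tilde f_s\circ\tau=\sigma\circ\tilde f_s$.

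First, $B_j(t_j\circ\tau)=c_jB_{j'}(t_{j'})$. So $t_j\circ\tau$ is a function of $t_{j'}$, and by homogeneity it equals $c\,t_{j'}^{d_j/d_{j'}}$. With a common denominator $N$ of the degrees,
$$B_j(c\,u^{Nd_j})=c_jB_{j'}(u^{Nd_{j'}})$$
identically in $u$, which forces $|c|=1$. Passing to $B_j^s$ and $B_{j'}^s$ multiplies the zeros of both sides by $s^{1/N}$ and keeps their unimodular factors. So the identity persists.

Next, let $Q\in R'$, $h=Q\circ\psi$ and $h'=(\sigma^*Q)\circ\psi$. Then $h\circ p_0\circ\tau=h'\circ p_0$. We may apply any word in $Z$ and $W$ to this identity. By analyticity in the time parameters,
$$h\circ\gamma\circ p_0\circ\tau=h'\circ\gamma\circ p_0$$
whenever $\gamma$ is a product of flows of $iZ$ and $iW$. By continuity this holds for all $\gamma\in H$. The claim follows.

Hence $q_0\circ\tilde f_s=f_s\circ\pi$, where $f_s:\hat D\to\hat G$ is a continuous path of proper mappings of constant multiplicity, and $f_1=\hat f$. The mapping $q_0\circ\tilde f_0$ is polynomial and vanishes only at the vertex. Averaging over the fibers of $\pi$, we see that $f_0$ is polynomial. Also $f_0^{-1}(0)=\{0\}$.

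It remains to show that $f_s^{-1}(G)=D$. Let $U\subset\DD^k\times\Omega$ be the preimage of $q_0^{-1}(G)$ under $B_1\times\cdots\times B_k\times\psi$. Then $p^{-1}(U)=\pi^{-1}(D)$, so $U$ is invariant under the flow of $iZ$. Each slice of $U$ in the direction $t_j$ is a union of fibers of $B_j$, and its rotations are slices too.

Every Galois orbit of indices contains some $j$ for which $B_j$ satisfies the assumption of Lemma~\ref{one}. Otherwise, for $j$ in that orbit and every branch of $Z$, the function $Zb_j$ would be rational in $b_j$, and $j$ would not be essential. The set $q_0^{-1}(G)$ is Galois invariant, so the lemma shows that it has the form $\DD^k\times V$. Thus $U=\DD^k\times\psi^{-1}(V)$.

The complement of $\psi^{-1}(V)$ is closed and invariant under both circle groups, and hence under $H$. Therefore $\tilde f_s^{-1}(q_0^{-1}(G))=\pi^{-1}(D)$ for all $s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
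a) The Lie algebra of $\aut(\Omega)$ is finite-dimensional and invariant under rotations. So its elements are finite sums of homogeneous fields, and are polynomial. Their flows preserve the compact set $\overline\Omega$, and hence for each time are defined near $\overline\Omega$. The automorphism $\varphi$ is a finite product of such flows. So the right-hand side of \eqref{fact} extends to a neighborhood of the closure of $\tilde D$. Average over the fibers of $\pi$.

b) If $f(0)=0$, then $\varphi$ belongs to the compact isotropy group $K$ of the vertex. Take a continuous $K$-invariant inner product on $\OO(\Omega)$. Since $K$ contains the rotations, different homogeneous parts are orthogonal. So a function is a polynomial if and only if it is orthogonal to all functions vanishing to sufficiently high order at the vertex. This condition is $K$-invariant, so $\varphi$ is polynomial.

Therefore $f\circ\pi$ is rational, and so is its average $f$. If $\hat G$ is not split, then $k=0$ and $f=q\circ\varphi\circ p$, which gives the last assertion.
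\end{proof}

\begin{proof}[Proof of Theorem~\ref{self}]
Let $f$ be a proper self-mapping with iterates $f^j$, and put $Z_j=(f^j)^*Z$. We first show that the real Lie algebra $\mathfrak g$ generated by the meromorphic fields $iZ_j$, $j\geq0$, is finite-dimensional.

Fix $m$. For an irreducible hypersurface $E\subset D$, let $l=l(E)$ be the largest $j\leq m$ for which $f^j(E)$ is not invariant, with $l=0$ if there is none. Near a generic point of $E$, each $Z_j$ with $j\leq m$ is the pull-back of a holomorphic field by $f^l$. For $j>l$ this follows from (L), and for $j=l$ it is clear. For $j<l$ it is statement (ii) for the mapping $f^{l-j}$, for which $k=0$ because $D$ is not split.

Let $\HH$ consist of those $h\in\OO(D)$ which, for every $E$, are holomorphic functions of $f^{l(E)}$ near generic points of $E$. This algebra contains the coordinates of $f^m$ and is stable under $Z_0,\ldots,Z_m$. By Lemma~\ref{prod} we have $\HH=p^*\OO(\Omega)$, so these fields descend to holomorphic fields on $\Omega$.

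Along a trajectory of $iZ_j$ the point $f^j(z)$ rotates. So almost all trajectories starting in a given compact set exist for all time and stay in a fixed compact set. By continuity, $iZ_j$ is complete on $\Omega$. Hence $iZ_0,\ldots,iZ_m$ generate a Lie algebra of dimension at most $n^2+2n$. This holds for every $m$, so $\dim\mathfrak g<\infty$.

The operator $f^*:\mathfrak g\to\mathfrak g$ is injective, and hence bijective. Let $\mathfrak g_0$ be the subspace of holomorphic fields. If $f^*X$ is holomorphic, then so is $X\circ f$, and therefore so is $X$. Thus $(f^*)^{-1}\mathfrak g_0\subset\mathfrak g_0$, and equality holds by dimension. In particular $f^*Z$ is holomorphic. Lemma~\ref{torus} with $\psi=f$ gives $f=q\circ\varphi$.

Suppose that the rotations form a maximal torus. Then the second Euler field is a positive multiple of $Z$, so $q(\lambda\cdot z)=\lambda^d\cdot q(z)$ for some $d>0$. The multiplicity of $q$ is $d^n$, and $\mu_D\circ q=\mu_D^d$. If $f$ is not injective, then $d>1$, and $D$ is exactly the basin of attraction of $0$. Conversely, a mapping $q$ as in the statement is finite of multiplicity $d^n>1$, and its basin is totally invariant. So it restricts to a non-injective proper self-mapping of the basin.
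\end{proof}

\end{document}
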